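\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline\beta}
\newcommand{\ob}{\overline\beta}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Uniform semiconvexity and second-order bounds for Lotka--Volterra type systems with strong competition and asymmetric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded positive solutions of
\[
-\Delta u_i=f_i(x,u_i)-u_i^{p_i}\sum_{j\ne i}a_{ij}\beta_{ij}u_j^{p_j}\quad\text{in }\Omega\subseteq\R^N,\qquad 1\le i\le k,
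\]
where $p_i\ge1$, $\beta_{ij}=\beta_{ji}>0$, and the matrix $(a_{ij})$ need not be symmetric. Z.~Zhang proved interior Lipschitz bounds independent of the rates $\beta_{ij}$. Under the same hypotheses we show that, on interior balls of radius $r$, each density is within $Cr(r^\alpha+(\min\beta_{ij})^{-\alpha})$ of a convex function of one variable. For polynomially comparable rates this gives a uniform one-sided $C^{1,\alpha}$ estimate, which is stronger than a Lipschitz bound. For a common rate and a common exponent we obtain $\alpha\ge1/3$ in every dimension and the optimal value $\alpha=1/2$ in the plane, and we prove uniform bounds in $W^{2,1}_{\rm loc}$.
\end{abstract}

\section{Introduction}

This paper deals with interior estimates, independent of the competition rates, for the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=f_i(x,u_i)-u_i^{p_i}\sum_{j\ne i}a_{ij}\beta_{ij}u_j^{p_j}&\text{in }\Omega,\\
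u_i>0&\text{in }\Omega,
\end{cases}\qquad 1\le i\le k.
\end{equation}
Here $\Omega$ is any domain in $\R^N$, $k\ge3$, $p_i\ge1$, $a_{ij}>0$ and $\beta_{ij}=\beta_{ji}>0$. We consider continuous weak solutions $\bm u=(u_1,\dots,u_k)$ satisfying

\medskip
\noindent(H)\quad $u_i\le m$ and $|f_i(x,u_i(x))|\le d$ a.e.\ in $\Omega$, for all $i$.
\medskip

\noindent We take $N\ge2$, since for $N=1$ the functions $u_i+dx^2/2$ are convex. We write
\[
p:=\max_ip_i,\quad \ub:=\min_{i\ne j}\beta_{ij},\quad \ob:=\max_{i\ne j}\beta_{ij},\quad
\delta_z^2w(x):=w(x+z)+w(x-z)-2w(x).
\]
Given a compact set $K\Subset\Omega$, a constant is called \emph{uniform} if it depends only on $N$, $k$, $(p_i)$, $(a_{ij})$, $m$, $d$, $K$ and $\Omega$.

For $p_i=1$, \eqref{sys} is the stationary Lotka--Volterra model of $k$ competing populations. Other exponents occur in the theory of diffusion flames \cite{CR}. As the rates grow, the densities segregate. Conti, Terracini and Verzini \cite{CTV-adv} obtained uniform H\"older bounds for the Lotka--Volterra model, and Lipschitz bounds for two species. For many species, Lipschitz bounds were proved under symmetry assumptions by Wang and Zhang \cite{WZ} and by Soave and Zilio \cite{SZ}. Z.~Zhang \cite[Theorem 1.1]{Z} removed these assumptions: under (H), solutions of \eqref{sys} have a uniform Lipschitz bound on $K$.

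The limit profiles have corners along the interfaces, so that theorem is optimal in the H\"older scale. Finer information is available for the limits themselves: see \cite{CKL,TT} for symmetric coefficients, and \cite{TVZ} for the planar spirals caused by asymmetry. For finite rates, the solutions have been studied near regular interface points in \cite{DWZ,Z}, and radial solutions with precise layer expansions are constructed in \cite{LT}. We know of no uniform estimate of order higher than one that holds across multiple points.

The corners of the limit profiles are convex. Our first result shows that, in a quantitative sense, convex corners are the only obstruction to a uniform $C^{1,\alpha}$ estimate. Its hypotheses are those of \cite[Theorem 1.1]{Z}.

\begin{theorem}\label{thm:A}
There is $\alpha=\alpha(N,p)\in(0,1)$ with the following property. For every compact $K\Subset\Omega$ there are uniform constants $C,r_K>0$ such that, if $\bm u$ solves \eqref{sys} and satisfies (H), then for all $x_0\in K$, $0<r\le r_K$ and $1\le i\le k$ there are a unit vector $e$ and a convex function $\psi$ of one variable with
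\begin{equation}\label{eq:A1}
\sup_{x\in B_r(x_0)}|u_i(x)-\psi(x\cdot e)|\le Cr\big(r^\alpha+(1+\ub)^{-\alpha}\big).
\end{equation}
If $1+\ob\le(1+\ub)^\sigma$ for some $\sigma\ge1$, in particular if all rates are equal, then the right-hand side can be replaced by $Cr^{1+\alpha'}$ with $\alpha'=\alpha/(4\sigma)$. In that case
\begin{equation}\label{eq:A2}
\delta_z^2u_i(x)\ge-C|z|^{1+\alpha'}\qquad\text{for }x\in K,\ |z|<r_K.
\end{equation}
\end{theorem}

Next we consider homogeneous competition, which includes the asymmetric Lotka--Volterra model. For an open set $\omega\subseteq\mathbb S^{N-1}$ with first Dirichlet eigenvalue $\lambda_1(\omega)$, let $\chi(\omega)\ge0$ solve $\chi(\chi+N-2)=\lambda_1(\omega)$. Define
\begin{equation}\label{eq:alphaN}
\alpha_N:=\frac13\inf\big\{\chi(\omega_1)+\chi(\omega_2)+\chi(\omega_3)\big\}-1,
\end{equation}
where the infimum is over triples of disjoint nonempty open sets. Friedland and Hayman \cite{FH} proved that $\chi(\omega)\ge2(1-|\omega|/|\mathbb S^{N-1}|)$. Three equal lunes have $\chi=3/2$, and an arc of length $l$ has $\chi=\pi/l$. Hence
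\[
\tfrac13\le\alpha_N\le\tfrac12\quad\text{for all }N,\qquad\alpha_2=\tfrac12 .
\]

\begin{theorem}\label{thm:B}
Let $p_i=p$ and $\beta_{ij}=\beta$ for all $i\ne j$. For every compact $K\Subset\Omega$ there are uniform constants $C,r_K>0$ such that every solution of \eqref{sys} satisfying (H) obeys
\begin{enumerate}
\item[(1)] $\delta_z^2u_i(x)\ge-C|z|^{1+\alpha_N}$ for $x\in K$, $|z|<r_K$ and $1\le i\le k$;
\item[(2)] $\displaystyle\int_K|D^2\bm u|\le C$.
\end{enumerate}
\end{theorem}

The following examples show how far these statements can be improved.

\begin{proposition}\label{prop:ex}
Let $k\ge3$ be odd, $p_i=a_{ij}=1$ and $f_i=0$. There is a uniformly bounded sequence of solutions in $B_1$, with equal rates if $k=3$, such that \eqref{eq:A2} fails to hold uniformly on $\overline{B_{1/2}}$ for every $\alpha'>1/(k-1)$. This sequence is unbounded in $W^{2,q}(B_{1/2})$ for every $q>1$.
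\end{proposition}

\begin{remark}\rm
(i) Estimate \eqref{eq:A2} is stronger than a Lipschitz bound. Indeed, it gives $u_i(x+z)-u_i(x)\le\frac12(u_i(x+2z)-u_i(x))+C|z|^{1+\alpha'}$, and iteration bounds the difference quotients. We do not, however, give a new proof of \cite[Theorem 1.1]{Z}: that theorem is one of our tools.

(ii) By Proposition \ref{prop:ex} with $k=3$, the exponent in Theorem \ref{thm:B}(1) is optimal in the plane, and the integrability exponent in (2) is optimal in every dimension. Large $k$ shows that the term $(1+\ub)^{-\alpha}$ cannot be dropped from \eqref{eq:A1}.

(iii) Both parts of Theorem \ref{thm:B} pass to the limit $\beta\to\infty$. Thus the gradients of the limit profiles are locally of bounded variation, for any matrix $(a_{ij})$ and in any dimension.

(iv) For $N\ge3$ we do not prove that $\alpha_N=1/2$. This equality is a form of a conjecture of Bishop \cite{B,HHT}, and it would make Theorem \ref{thm:B}(1) optimal in every dimension. For symmetric limit problems, the corresponding gap between the vanishing orders $1$ and $3/2$ is known \cite{ST}. We also do not prove Theorem \ref{thm:B} for unequal exponents, and we do not treat boundary estimates.
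\end{remark}

The proofs use the monotonicity formulas of Alt, Caffarelli and Friedman \cite{ACF} and of Caffarelli, Jerison and Kenig \cite{CJK}. The use of three phases to gain decay at multiple points goes back to \cite{CTV-jfa,CTV-ind}; see also \cite{BV}. Lemma \ref{lem:clean} is a version of the clean-up lemma of \cite{CKL,DWZ}. The main new points are a bound for all reaction terms but one, valid for arbitrary rates (Proposition \ref{prop:flux}), an equation for the Jacobians of two competing densities (Lemma \ref{lem:two}), and a counting argument that charges irregular cubes to the total reaction (Section \ref{sec:6}).

Section \ref{sec:2} collects the tools. Section \ref{sec:3} contains the bound for the reaction terms, from which Theorem \ref{thm:A} is derived in Section \ref{sec:4}. The two parts of Theorem \ref{thm:B} are proved in Sections \ref{sec:5} and \ref{sec:6}, and Proposition \ref{prop:ex} in the appendix. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $N,k,(p_i),(a_{ij})$.

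\section{Preliminaries}\label{sec:2}

We regard $f_i$ as a bounded function of $x$ and write the system as
\begin{equation}\label{eq:S}
\Delta u_i=\sum_{j\ne i}a_{ij}W_{ij}-f_i,\qquad W_{ij}=W_{ji}:=\beta_{ij}u_i^{p_i}u_j^{p_j}.
\end{equation}
Solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. We use the linear theory of \cite{GT} without further comment. Set $|\bm u|:=\max_iu_i$, $\|\bm f\|:=\max_i\|f_i\|_\infty$ and
\[
\eps_{ij}:=\beta_{ij}^{-1/(p_i+p_j+1)},\qquad\bar\eps:=\max_{i\ne j}\eps_{ij}.
\]
The function $\bm u(x_0+rx)/A$ solves \eqref{eq:S} with rates $\beta_{ij}r^2A^{p_i+p_j-1}$ and source $r^2\bm f(x_0+rx)/A$. A solution is \emph{normalized} if it is defined in $B_2$ and $|\bm u|\le1$, $\|\bm f\|\le1$ there. By a fixed rescaling around each point of $K$, it suffices to prove our estimates at, or near, the origin for normalized solutions.

By scaling and contradiction, \cite[Theorem 1.1]{Z} takes the following form.

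\begin{theorem}[\cite{Z}]\label{thm:Z}
For any rates, a solution in $B_{2r}(x_0)$ satisfies
\[
\sup_{B_{3r/2}(x_0)}|\nabla\bm u|\le C\Big(r^{-1}\sup_{B_{2r}(x_0)}|\bm u|+r\|\bm f\|\Big).
\]
\end{theorem}

Let $\avg_E$ denote the mean over $E$. If $\Delta w\ge F-D$ in $B_{2r}(y)$, where $F\ge0$ and $D\ge0$ is constant, then the mean value inequality and a cut-off function give
\begin{equation}\label{eq:mv}
w(y)\le\avg_{B_r(y)}w+Dr^2,\qquad\int_{B_r(y)}F\le C_Nr^{N-2}\Big(\osc_{B_{2r}(y)}w+Dr^2\Big).
\end{equation}
The first inequality only involves $B_r(y)$. In particular, normalized solutions satisfy
\begin{equation}\label{eq:morrey}
\int_{B_r(y)}W_{ij}\le Cr^{N-1}\qquad\text{whenever }B_{2r}(y)\subseteq B_{3/2}.
\end{equation}

\begin{lemma}[{\cite[Lemma 2.2]{SZ}}]\label{lem:abs}
If $0\le w\le A$ and $\Delta w\ge Bw^q-D$ in $B_{2r}(y)$, with $q\ge1$ and $B,D\geq 0$, then $Bw^q\le C_NA/r^2+D$ in $B_r(y)$.
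\end{lemma}

The next lemma is contained in \cite[Proposition 1.5]{Z}.

\begin{lemma}\label{lem:over}
A normalized solution satisfies, in $B_1$,
\[
W_{ij}\max(u_i,u_j)\le C,\qquad\min(u_i,u_j)\le C_0\eps_{ij},\qquad W_{ij}\le C/\eps_{ij}.
\]
\end{lemma}

\begin{proof}
Let $y\in B_1$ and $t:=u_i(y)\ge u_j(y)$. By Theorem \ref{thm:Z}, $u_i\ge t/2$ and $u_j\le2t$ in $B_{ct}(y)$. Lemma \ref{lem:abs} applied to $u_j$ gives $W_{ij}(y)\le C/t$. This is the first bound, and it implies the second. The third follows from $W_{ij}(y)\le\min(C/t,\beta_{ij}t^{p_i+p_j})$.
\end{proof}

For a Lipschitz function $w$ put $J(w,r):=\int_{B_r}|\nabla w|^2|x|^{2-N}dx$. We use the theorem of Caffarelli, Jerison and Kenig in the following form. It is obtained from \cite{CJK} by rescaling to $B_1$ and dividing $w_i$ by $\sup w_i+R^2$.

\begin{lemma}[\cite{CJK}]\label{lem:CJK}
Let $w_1,w_2\ge0$ be Lipschitz in $B_R$, with $w_1w_2=0$ and $\Delta w_i\ge-1$. Then, for $r\le R/2$,
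\[
r^{-4}J(w_1,r)J(w_2,r)\le C_N\prod_{i=1}^2\Big(R^{-1}\sup_{B_R}w_i+R\Big)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:three}
Let $w_1,w_2,w_3\ge0$ be Lipschitz and subharmonic in $B_R$, with $w_iw_j=0$ for $i\ne j$. Then $r^{-6(1+\alpha_N)}\prod_{i=1}^3J(w_i,r)$ is non-decreasing on $(0,R]$.
\end{lemma}

\begin{proof}
The computation in \cite[Lemma 5.1]{ACF} gives $r\partial_rJ(w_i,r)\ge2\chi(\omega_i(r))J(w_i,r)$ for a.e.\ $r$, where $\omega_i(r)=\{\theta:w_i(r\theta)>0\}$. If some $\omega_i(r)$ is empty, then $w_i=0$ in $B_r$. Otherwise we add the three logarithmic derivatives and use \eqref{eq:alphaN}.
\end{proof}

We close with two elementary facts. First, if $|\nabla w|\le C$ in $B_{2r}$ and $0<\lambda\le1$, then
\begin{equation}\label{eq:poinc}
\osc_{B_r}w\ge\lambda r\quad\Longrightarrow\quad J(w,2r)\ge c\lambda^{N+2}r^2 .
\end{equation}
Indeed, the values of $w$ on two balls of radius $c\lambda r$ differ by at least $\lambda r/2$, and Poincar\'e's inequality applies. Second, an almost one-dimensional subharmonic function is almost convex.

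\begin{lemma}\label{lem:conv}
Let $w$ be continuous in the cylinder $\{|x_1|<r,\ |x'|<r\}$, with $\Delta w\ge-E/r^2$ and $|w(x_1,x')-w(x_1,0)|\le E$. Then $w$ is within $C_NE$ of a convex function of $x_1$.
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_c^\infty(\{|x'|<r\})$ with $\int\zeta=1$ and $\int|\Delta'\zeta|\le C_Nr^{-2}$. The function $\bar w(t)=\int w(t,x')\zeta\,dx'$ is within $2E$ of $w$, and
\[
\bar w''\ge-Er^{-2}-\int\big(w(t,x')-w(t,0)\big)\Delta'\zeta\,dx'\ge-C_NEr^{-2}.
\]
So $\bar w+C_NEt^2/r^2$ is convex.
\end{proof}

\section{A bound for all reaction terms but one}\label{sec:3}

The result of this section improves \eqref{eq:morrey} for all pairs of species except one.

\begin{proposition}\label{prop:flux}
There is $\delta=\delta(N,p)\in(0,1)$ such that, for every normalized solution and every $0<r\le1/2$, the inequality
\[
\int_{B_r}W_{ij}\le C(r+\bar\eps)^\delta r^{N-1}
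\]
holds for all unordered pairs $\{i,j\}$ with at most one exception.
\end{proposition}

The radius $r$ may be as small as the width $\eps_{ij}$ of the layer in which $u_i$ and $u_j$ overlap. The following lemma lets us pass to a scale where both densities exceed their overlap.

\begin{lemma}\label{lem:grow}
There are $\kappa\ge3$ and $\lambda_0>0$, depending only on $N$ and $p$, with the following property. Let $0<\lambda\le\lambda_0$, $T=\lambda^{-\kappa}$ and $q_1,q_2\in[1,p]$. Let $U,V\ge0$ be continuous in $B_T$ and satisfy
\[
\Delta U,\ \Delta V\ge\lambda^{2p+2}U^{q_1}V^{q_2}-T^{-3},\qquad\sup_{B_2}U,\ \sup_{B_2}V\ge\lambda^2,
\]
and $\sup_{B_t}V\le t\lambda^{-2}$ for $1\le t\le T$. Then $\sup_{B_T}U>\lambda^{-2}$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(N)>0$ be small. Set
\[
\kappa_1=4p+3,\qquad\kappa_2=\max\{\kappa_1+4,\,8/\log(1+\eta)\},\qquad\kappa=\kappa_1+2\kappa_2 .
\]
Let $t_n=4^n\lambda^{-\kappa_1}$ and $n_1=\lceil\kappa_2\log(1/\lambda)\rceil$. Then $t_{n_1}\le T$ for small $\lambda$, and $T^{-3}t^2\le\lambda^3$ for $t\le T$.

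Suppose that $U\le\lambda^{-2}$, and put $M(t)=\sup_{B_t}U$. Since $\lambda^2\le M(t_n)\le\lambda^{-2}$, at least half of the indices $0\le n<n_1$ satisfy $M(4t_n)\le(1+\eta)M(t_n)$. Fix such a radius $t=t_n$ and a maximum point $z$ of $U$ in $\overline{B_t}$. We have $B_{2t}\subseteq B_{3t}(z)\subseteq B_{4t}$, and \eqref{eq:mv} gives
\[
\avg_{B_{3t}(z)}\big(M(4t)-U\big)\le2\eta M(t).
\]
Hence $E:=B_{2t}\cap\{U<M(t)/2\}$ has measure at most $C_N\eta|B_{2t}|$. On $B_{2t}\setminus E$ we have $U\ge\lambda^2/2$, so the second inequality in \eqref{eq:mv}, applied to $U$, yields
\[
\frac1{|B_{2t}|}\int_{B_{2t}\setminus E}V^{q_2}\le C(N,p)\lambda^{-4p-4}t^{-2}\le\lambda^{3q_2}.
\]
By H\"older's inequality and \eqref{eq:mv},
\[
\sup_{B_t}V\le2^N\avg_{B_{2t}}V+\lambda^3\le C_N\eta\sup_{B_{4t}}V+C_N\lambda^3 .
\]
As $\sup_{B_t}V\ge\lambda^2$, we can fix $\eta$ so that $\sup_{B_{4t}}V\ge4^4\sup_{B_t}V$. This holds for at least $n_1/2$ indices, so
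\[
4^{2n_1}\lambda^2\le\sup_{B_{t_{n_1}}}V\le4^{n_1}\lambda^{-\kappa_1-2}.
\]
This contradicts $\kappa_2\ge\kappa_1+4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Put $s=r+\bar\eps$, $\lambda=s^\delta$ and $M_i(t)=\sup_{B_t}u_i$. By \eqref{eq:morrey} we may assume that $s$ is small, so that constants can be absorbed into powers of $\lambda$. Only finitely many powers of $\lambda$ occur below, with exponents depending on $N$ and $p$. We take $\delta$ so small that each of them is much larger than $s^{1/6}$.

Call a pair $\{i,j\}$ \emph{active} if $\int_{B_r}W_{ij}\ge\lambda r^{N-1}$. We show that at most one pair is active.

\textbf{Step 1.} Let $\{i,j\}$ be active. Then $W_{ij}(y)\ge c\lambda/r$ for some $y\in B_r$. By Lemma \ref{lem:over},
\begin{equation}\label{eq:31}
u_i(y),\ u_j(y),\ \eps_{ij}\le Cr/\lambda .
\end{equation}
By \eqref{eq:mv}, $M_i(2r),M_j(2r)\ge c\lambda r-r^2\ge\lambda^2r$. The functions $u_i(rx)/r$ and $u_j(rx)/r$ interact at the rate $(r/\eps_{ij})^{p_i+p_j+1}\ge c\lambda^{2p+1}$, and their sources are bounded by $r$. By \eqref{eq:31} and Theorem \ref{thm:Z}, Lemma \ref{lem:grow} applies to them in either order. Thus
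\[
M_i(r_1),\ M_j(r_1)\ge r\lambda^{-2},\qquad\text{where }r_1:=r\lambda^{-\kappa}.
\]

\textbf{Step 2.} The functions $w_1=(u_i-C_0\eps_{ij})^+$ and $w_2=(u_j-C_0\eps_{ij})^+$ satisfy $w_1w_2=0$ and $\Delta w_l\ge-1$ in $B_1$. By Step 1, each exceeds $r=\lambda^\kappa r_1$ somewhere in $B_{r_1}$, and at that point the other one vanishes. So \eqref{eq:poinc} gives $J(w_l,2r_1)\ge c\lambda^{(N+2)\kappa}r_1^2$.

Apply Lemma \ref{lem:CJK} with $R:=s^{1/2}\ge4r_1$. By \eqref{eq:31} we have $M_i(R),M_j(R)\le CR$, and therefore
\begin{equation}\label{eq:32}
M_i(R),\ M_j(R)\ge\lambda^{\kappa'}R,\qquad\kappa':=(N+2)\kappa+1 .
\end{equation}

\textbf{Step 3.} If two pairs are active, then \eqref{eq:32} holds for three indices, say $1,2,3$. Let $R'=s^{1/3}$ and
\[
w_i=\Big(u_i-C_0\bar\eps+\frac{|x|^2-R'^2}{2N}\Big)^+,\qquad i=1,2,3 .
\]
These functions are subharmonic in $B_{R'}$, have disjoint positivity sets there, and satisfy $\sup_{B_R}w_i\ge\lambda^{\kappa'}R/2$. Hence $J(w_i,2R)\ge c\lambda^{(N+2)\kappa'}R^2$ by \eqref{eq:poinc}, while $J(w_i,R')\le CR'^2$ by Theorem \ref{thm:Z}. Lemma \ref{lem:three} and $\alpha_N\ge1/3$ give
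\[
\lambda^{3(N+2)\kappa'}\le C(R/R')^{6\alpha_N}\le Cs^{1/3},
\]
which contradicts the choice of $\delta$.
\end{proof}

\section{Uniform interior semiconvexity}\label{sec:4}

We now prove Theorem \ref{thm:A}. Proposition \ref{prop:flux} reduces the system to two species, up to small errors, and we compare those two with their translates along the interface.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\bm u$ be normalized and $x_0=0$. By Theorem \ref{thm:Z}, we may assume in proving \eqref{eq:A1} that $s:=r+\bar\eps$ is small. Put
\[
\theta=s^{\delta/(4N)},\qquad R=r/\theta\le s^{1/2},\qquad\bm v(x)=\bm u(Rx)/R,\qquad\kappa=1/(20p).
\]
Then $|\nabla\bm v|\le C$ in $B_5$. We claim that each $v_i$ is within $C\theta^{1+\kappa/2}$ of a convex function of one variable in $B_\theta$. Scaling back, the error is $Cr\theta^{\kappa/2}$. Since $\bar\eps\le\ub^{-1/(2p+1)}$ for $\ub\ge1$, this gives \eqref{eq:A1}.

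\textbf{Step 1.} Apply Proposition \ref{prop:flux} at radius $R$, and relabel so that the exceptional pair, if there is one, is $\{1,2\}$. In $B_1$,
\[
\Delta v_1=a_{12}W+g_1,\qquad\Delta v_2=a_{21}W+g_2,\qquad\Delta v_i=g_i\quad(i\ge3),
\]
where $W=\eps^{-(p_1+p_2+1)}v_1^{p_1}v_2^{p_2}$, $\eps=\eps_{12}/R$ and $\|g_i\|_{L^1(B_1)}\le C\theta^{2N}$.

Let $\phi_i$ be the convolution of $g_i\mathbf 1_{B_1}$ with the fundamental solution that vanishes on $\partial B_2$. By \eqref{eq:morrey}, for $y\in B_1$,
\[
|\phi_i(y)|\le C\int_0^2t^{1-N}\int_{B_t(y)\cap B_1}|g_i|\,dx\,dt\le C\int_0^2\min(1,\theta^{2N}t^{1-N})\,dt\le C\theta^2 .
\]
For $i\ge3$, the function $v_i-\phi_i$ is harmonic in $B_1$ with bounded oscillation. So $v_i$ is within $C\theta^2$ of an affine function in $B_\theta$.

By symmetry it remains to treat $v_1$. Put $U=(v_1-\phi_1)/a_{12}$ and $V=(v_2-\phi_2)/a_{21}$, so that $\Delta U=\Delta V=W$.

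\textbf{Step 2.} Suppose that $\eps\ge\rho:=\theta^{1-\kappa}$. By Lemma \ref{lem:over}, $|\Delta U|\le C/\rho$ in $B_\rho$, and $\osc_{B_\rho}U\le C\rho$. By interior $C^{1,1/2}$ estimates, $U$ is within $C\rho(\theta/\rho)^{3/2}=C\theta^{1+\kappa/2}$ of an affine function in $B_\theta$.

\textbf{Step 3.} Suppose that $\eps<\theta^{1-\kappa}$, and now let $\rho:=\theta^{3/4}$. The harmonic function $U-V$ is within $C\theta^{3/2}$ of an affine function $\ell$ in $B_\rho$. Choose coordinates so that $\ell$ depends only on $x_1$. Since $a=(a-b)^++\min(a,b)$, we have
\[
|U-\ell^+|\le C\min(v_1,v_2)+C\theta^{3/2}\quad\text{in }B_\rho .
\]
From $\int_{B_\rho}W\le C\rho^{N-1}$, H\"older's inequality and $\eps/\rho\le\theta^{1/5}$ we get
\[
\avg_{B_\rho}\min(v_1,v_2)\le C\eps(\eps/\rho)^{1/(p_1+p_2)}\le C\theta^{1+\kappa}.
\]

Let $\tau\perp e_1$ with $|\tau|\le\rho/2$, and let $y=U(\cdot+\tau)-U$ in $B_{\rho/2}$. The last two displays give $\avg_{B_{\rho/2}}|y|\le C\theta^{1+\kappa}$. Moreover $V(\cdot+\tau)-V=y+O(\theta^{3/2})$. Hence, where $|y|>C\theta^{3/2}$, the increments of both $v_1$ and $v_2$ have the sign of $y$, and so does $\Delta y=W(\cdot+\tau)-W$.

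It follows that $(|y|-C\theta^{3/2})^+$ is subharmonic, and therefore $|y|\le C\theta^{1+\kappa}$ in $B_{\rho/4}$. Lemma \ref{lem:conv}, applied to $U$ with radius $\theta$, proves the claim.

\textbf{Step 4.} Assume that $1+\ob\le(1+\ub)^\sigma$. Since $|\Delta u_i|\le C(1+\ob)$, the function $u_i$ is within $C(1+\ob)r^{3/2}$ of an affine function in $B_r(x_0)$. If $r\le(1+\ob)^{-4}$, this error is at most $Cr^{5/4}$. Otherwise $1+\ub\ge r^{-1/(4\sigma)}$, and the right-hand side of \eqref{eq:A1} is at most $Cr^{1+\alpha'}$. Estimate \eqref{eq:A2} follows, because convex functions have nonnegative second differences.
\end{proof}

\section{The exponent in the homogeneous case}\label{sec:5}

In this section and the next, $p_i=p$, $\beta_{ij}=\beta$ and $\eps=\beta^{-1/(2p+1)}$. We write
\[
\gamma:=1+\alpha_N\in[4/3,3/2],\qquad h:=u_1/a_{12}-u_2/a_{21}.
\]
A solution in $B_2$ with $|\bm u|\le\Lambda$ and $\|\bm f\|\le1$ is called \emph{$\Lambda$-regular} if, after relabelling, one of the following holds in $B_1$:
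\begin{enumerate}
\item[(a)] $W_{ij}\le\Lambda$ for all pairs;
\item[(b)] $W_{ij}\le\Lambda$ for all pairs $\{i,j\}\ne\{1,2\}$, and $|\nabla h|\ge1/\Lambda$.
\end{enumerate}
We first estimate regular solutions. Then we show that a solution is regular at the largest scale at which it exceeds a large multiple of $r^\gamma$.

\subsection{Estimates for regular solutions}

\begin{lemma}\label{lem:two}
If $\bm u$ is $\Lambda$-regular, then, with $c$ and $C$ depending also on $\Lambda$,
\[
\int_{B_c}|D^2\bm u|\le C,\qquad\delta_z^2u_i(0)\ge-C|z|^{3/2}\quad\text{for }|z|\le c\text{ and all }i.
\]
\end{lemma}

\begin{proof}
Components with bounded Laplacian satisfy both estimates. So we may assume that (b) holds and that $\eps$ is small, and by symmetry we need only treat $u_1$. The functions $U=u_1/a_{12}$ and $V=u_2/a_{21}$ satisfy
\[
\Delta U=W+g_1,\qquad\Delta V=W+g_2,\qquad W=b(UV)^p,\qquad|g_i|\le C,
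\]
where $b$ is a fixed multiple of $\eps^{-2p-1}$. They are uniformly Lipschitz, and $\min(U,V)\le C\eps$ by Lemma \ref{lem:over}. Also $h=U-V$ is bounded in $W^{2,q}(B_{3/4})$ for every $q<\infty$.

\textbf{Step 1. The Jacobians.} Let
\[
y=y_{lj}:=\partial_lh\,\partial_jU-\partial_jh\,\partial_lU=\partial_lh\,\partial_jV-\partial_jh\,\partial_lV .
\]
Direct differentiation gives
\[
\Delta y=\partial_lX_j-\partial_jX_l,\qquad X_j:=\partial_jU\,\Delta h-\partial_jh\,\Delta U-2\nabla\partial_jh\cdot\nabla U,
\]
for smooth functions, and hence in distributions for $W^{2,q}$ functions. Insert $\Delta U=W+g_1$. The terms containing $W$ add up to $\partial_lh\,\partial_jW-\partial_jh\,\partial_lW=\Theta y$, where $\Theta:=pb(UV)^{p-1}(U+V)\ge0$. Thus
\begin{equation}\label{eq:jac}
\Delta y-\Theta y=\dv G,\qquad|G|\le C(1+|D^2h|).
\end{equation}

Since $y$ is bounded and $\Theta\ge0$, Caccioppoli's inequality bounds $\nabla y$ in $L^2(B_{1/2})$. With $\nu=\nabla h/|\nabla h|$, differentiating the definition of $y_{lj}$ gives
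\[
|(I-\nu\otimes\nu)D^2U|\le C\sum_{l,j}|\nabla y_{lj}|+C|D^2h| .
\]
As $D^2U$ is symmetric, $D^2U-\Delta U\,\nu\otimes\nu$ is bounded in $L^2(B_{1/2})$. By \eqref{eq:mv}, $\Delta U$ is bounded in $L^1(B_{1/2})$. This proves the first estimate.

\textbf{Step 2. A reduction.} Choose coordinates with $\nabla h(0)=|\nabla h(0)|e_1$. It suffices to prove that
\begin{equation}\label{eq:hold}
|y(x)-y(0)|\le C|x|^{1/2}\quad\text{in }B_c .
\end{equation}
Indeed, for $j\ge2$ we have $y_{1j}=|\nabla h(0)|\partial_jU+O(|x|^{1/2})$, so \eqref{eq:hold} gives $|\partial_jU(x)-\partial_jU(0)|\le C|x|^{1/2}$. Lemma \ref{lem:conv} then applies to $U-\sum_{j\ge2}\partial_jU(0)x_j$ with $E=Cr^{3/2}$, and the second estimate follows.

Fix a small $c_1$ such that $\partial_1h\ge1/(2\Lambda)$ in $B_{4c_1}$, and put $\rho:=\eps+|h(0)|$. If $\rho$ exceeds a small fixed constant, then $U$ or $V$ is bounded below near $0$. In that case $W$ is bounded near $0$ by Lemma \ref{lem:abs}, and \eqref{eq:hold} follows. So we assume that $\rho$ is small. Then there is $x_0\in B_{c_1/2}$ with $h(x_0)=0$ and $|x_0|\le C\rho$. Let $B^*=B_{c_1}(x_0)$.

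\textbf{Step 3. Decay at the interface.} We first show that
\begin{equation}\label{eq:Theta}
\Theta\ge c\eps^{-2}\quad\text{in }B^*\cap\{|h|\le3\eps\}.
\end{equation}
Let $\xi$ belong to this set and let $R=9\Lambda$. In $B_{R\eps}(\xi)$ the function $h$ takes the values $\pm\eps$, so $\sup U\ge\eps$ and $\sup V\ge\eps$ there. In $B_{2R\eps}(\xi)$ we have $U,V\le C\eps$, hence $0\le W/U\le C\eps^{-2}$. Harnack's inequality for $\Delta U=(W/U)U+g_1$ gives $\eps\le C(U(\xi)+\eps^2)$, and the same holds for $V$. This proves \eqref{eq:Theta}.

Consider the barrier
\[
\Psi=(\eps^2+|x-x_0|^2)^{3/8}+A(\eps^2+h^2)^{3/8}+A'\eps^{3/4}.
\]
Where $|h|\ge3\eps$, the Laplacian of the first term is at most $C|h|^{-5/4}$, because $|h|\le C|x-x_0|$. On the same set,
\[
\Delta(\eps^2+h^2)^{3/8}\le-c|h|^{-5/4}+C|h|^{-1/4}\le-\tfrac c2|h|^{-5/4},
\]
provided $c_1$ is small. So $\Delta\Psi\le0$ there if $A$ is large. Where $|h|\le3\eps$ we have $\Delta\Psi\le CA\eps^{-5/4}$. By \eqref{eq:Theta} we can therefore fix $A'$ so that $\Delta\Psi\le\frac12\Theta\Psi$ in $B^*$.

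Let $w$ solve $\Delta w=\dv G$ near $\overline{B^*}$, with $w(x_0)=0$ and $\|w\|_{C^{3/4}}\le C$. Choose $A''\le C$ such that $A''\Psi\ge2|w|$ in $B^*$ and $A''\Psi\ge|y-w|$ on $\partial B^*$. On the set where $y-w>A''\Psi$ we have $y\ge A''\Psi/2$, and so
\[
\Delta(y-w-A''\Psi)\ge\Theta(y-A''\Psi/2)\ge0 .
\]
By the maximum principle this set is empty. The same argument applies to $-y$. Hence
\begin{equation}\label{eq:ydec}
|y(x)|\le C(\rho+|x|)^{3/4}\quad\text{in }B_{c_1/2}.
\end{equation}
Let $t=c_2\rho^{5/4}$, with $c_2$ a small constant fixed below. Then \eqref{eq:ydec} gives \eqref{eq:hold} for $|x|\ge t/2$.

\textbf{Step 4. Smaller scales.} Suppose that
\begin{equation}\label{eq:Thup}
\Theta\le C\rho^{-5/2}\quad\text{in }B_t .
\end{equation}
Then $\Theta\le Ct^{-2}$ and $|y|\le Ct^{1/2}$ in $B_t$, and interior estimates for \eqref{eq:jac} give \eqref{eq:hold} for $|x|\le t/2$. If $|h(0)|\le\eps$, then $U,V\le C\eps$ in $B_\eps$, and \eqref{eq:Thup} holds.

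Let $|h(0)|>\eps$, say $h(0)>0$; the other sign is symmetric. Fix $c_2$ so that $\rho/4\le U\le C\rho$ and $V\le C\rho$ in $B_{8c_2\rho}$. Put $m_j=\sup_{B_{2^jc_2\rho}}V$. Lemma \ref{lem:abs} gives
\[
b\rho^{p+2}m_j^p\le C(m_{j+1}+\rho^2),\qquad j=0,1,2 .
\]
If $m_1\le\rho^2$, then $W\le C$ and $V\le\rho^2$ in $B_{c_2\rho}$. So $\nabla V$ is bounded in $C^{1/2}(B_{c_2\rho/2})$, and \eqref{eq:hold} follows. If $m_1>\rho^2$, put $Z=b\rho^{p+2}m_1^{p-1}$. Then $Zm_1\le Cm_2$ and $Zm_2\le Cm_3$, so $Z^2\le Cm_3/m_1\le C/\rho$. Since $\Theta\le CZ\rho^{-2}$ in $B_t$, we obtain \eqref{eq:Thup}.
\end{proof}

\subsection{A clean-up lemma}

\begin{lemma}\label{lem:clean}
Let $\bm u^n$ be solutions in $B_4$ with $\beta_n\to\infty$ and $\|\bm f^n\|\to0$, converging uniformly to a bounded $\bm u^\infty\not\equiv0$. Suppose that $u_l^\infty\equiv0$ for $l\ge3$ and that $\ell:=u^\infty_1/a_{12}-u^\infty_2/a_{21}$ is affine. Then there is $\Lambda$ such that $\bm u^n$ is $\Lambda$-regular for all large $n$.
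\end{lemma}

\begin{proof}
We drop the index $n$ and let constants depend on $\ell$. By Lemma \ref{lem:over}, $u_1^\infty u_2^\infty=0$, so $\ell\not\equiv0$. If $\ell$ is constant, then Lemma \ref{lem:abs} gives (a). Assume that $\nabla\ell\ne0$, and put $S=\sum_{l\ge3}u_l$ and $F=\sum_{l\ge3}\sum_{i\ne l}W_{il}$. Then
\begin{equation}\label{eq:cl}\Delta S\ge cF-C\|\bm f\|,\qquad F\ge c\beta|h|^pS^p,\qquad|\Delta h|\le C\Delta S+C\|\bm f\| .
\end{equation}
It suffices to prove that $F\le C$ in $B_2$. Then $\Delta h$ is bounded, so $h\to\ell$ in $C^1(\overline{B_1})$, and (b) holds.

Fix $x_0\in B_2$ and put $r_j=\theta^j$. We construct affine functions $\ell_j$, with $\ell_0=\ell$ and $|\nabla\ell_j|\ge|\nabla\ell|/2$, such that
\begin{equation}\label{eq:ind}
S\le\eta_1r_j^2,\qquad|h-\ell_j|\le\eta_2r_j^{3/2}\qquad\text{in }B_{r_j}(x_0).
\end{equation}
The construction passes from $j$ to $j+1$ as long as $\beta A_j^pr_j^{2p}\ge T$, where $A_j:=\sup_{B_{r_j}(x_0)}|\ell_j|\ge cr_j$. We choose small constants $\theta\le1/4$, $\tau$, $\eta_2$, $\eta_1$ in this order, then a large $T$, and finally we take $n$ large. In particular \eqref{eq:ind} holds for $j=0$. Assume it for $j$, write $r=r_j$, and centre all balls at $x_0$.

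Let $H$ be the harmonic replacement of $h$ in $B_r$, and let $\ell_{j+1}$ be its first-order Taylor polynomial at $x_0$. By \eqref{eq:cl} and the maximum principle, $|h-H|\le C(\eta_1+\|\bm f\|)r^2$ and $|H-\ell_j|\le\eta_2r^{3/2}$. Hence, in $B_{\theta r}$,
\[
|h-\ell_{j+1}|\le C_N\theta^2\eta_2r^{3/2}+C(\eta_1+\|\bm f\|)r^2\le\eta_2(\theta r)^{3/2}.
\]
Also $|\nabla\ell_{j+1}-\nabla\ell_j|\le C_N\eta_2r_j^{1/2}$. These increments have a small sum, so the lower bound for the slopes persists.

The set $E=B_{r/2}\cap\{|\ell_j|\le\tau A_j\}$ has measure at most $C\tau r^N$, and $|h|\ge\tau A_j/2$ in $B_{r/2}\setminus E$. By \eqref{eq:mv} and \eqref{eq:cl}, $\beta(\tau A_j)^p\int_{B_{r/2}\setminus E}S^p\le Cr^N$. H\"older's inequality and \eqref{eq:mv} now give
\[
\sup_{B_{r/4}}S\le C\big(\tau\eta_1+\tau^{-1}T^{-1/p}+\|\bm f\|\big)r^2\le\eta_1(\theta r)^2 .
\]
This proves \eqref{eq:ind} for $j+1$.

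The $A_j$ are bounded, so there is a first $j$ with $\beta A_j^pr_j^{2p}<T$. For this $j$ we have $\beta r_j^{3p}\le C$, $S(x_0)\le r_j^2$ and $|h(x_0)|\le CA_j$. By Lemma \ref{lem:over}, $|\bm u(x_0)|\le C(A_j+\eps)$. Since $\eps^p\le\beta^{-1/3}$ and $r_j^{2p}\le C\beta^{-2/3}$, we conclude that
\[
F(x_0)\le C\beta(A_j^p+\eps^p)r_j^{2p}\le C.\qedhere
\]
\end{proof}

\subsection{Applications of the three-phase formula}

\begin{proposition}\label{prop:stop}
There are constants $L,\Lambda>1$ with the following property. For a normalized solution $\bm u$, let
\[
r_0:=\sup\Big\{r\in(0,1]:\ \sup_{B_r}|\bm u|\ge Lr^\gamma\Big\}.
\]
Then $\bm v(x):=\bm u(r_0x)/(Lr_0^\gamma)$ is $\Lambda$-regular.
\end{proposition}

\begin{proof}
Note that $r_0>0$, since $|\bm u(0)|>0$. Suppose that the statement fails for $L=\Lambda=n$ and a sequence of solutions; we omit the index $n$. Put $R_0=1/r_0\ge L^{1/\gamma}$. Then
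\[
\sup_{B_1}|\bm v|=1,\qquad\sup_{B_R}|\bm v|\le R^\gamma\quad(1\le R\le R_0),\qquad\sup_{B_{R_0}}|\bm v|\le R_0^\gamma/L,
\]
and the source of $\bm v$ is bounded by $D:=R_0^{\gamma-2}/L$. By Theorem \ref{thm:Z},
\begin{equation}\label{eq:grad}
\sup_{B_R}|\nabla\bm v|\le CR^{\gamma-1}\quad(1\le R\le R_0/2),\qquad\sup_{B_{R_0/2}}|\nabla\bm v|\le CR_0^{\gamma-1}/L .
\end{equation}
The rate $b$ of $\bm v$ tends to infinity, for otherwise (a) would hold along a subsequence. Passing to a subsequence, $\bm v\to\bm v^\infty\not\equiv0$ locally uniformly in $\R^N$. By Lemma \ref{lem:over}, the components of $\bm v^\infty$ have disjoint positivity sets.

\textbf{Step 1.} Fix three indices, say $1,2,3$, and put $\Phi(R)=\prod_{i=1}^3R^{-\gamma}J(v_i,R)^{1/2}$. We claim that, for $1\le R\le R_0/8$,
\begin{equation}\label{eq:step}
\Phi(R)\le\Phi(2R)+Ce_R^{1/N},\qquad e_R:=(bR^2)^{-1/(2p+1)}+L^{-1}(R/R_0)^{2-\gamma}.
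\end{equation}
Note that $e_R\le1$ for large $n$, and that $DR^2\le e_RR^\gamma$.

Lemma \ref{lem:over}, applied to $\bm v(2Rx)/(4R)^\gamma$, gives $\min(v_i,v_j)\le\tau:=Ce_RR^\gamma$ in $B_{2R}$. So Lemma \ref{lem:three} applies in $B_{2R}$ to the functions
\[
w_i=\Big(v_i-\tau+D\,\frac{|x|^2-4R^2}{2N}\Big)^+ .
\]
Where $w_i>0$ we have $|\nabla(v_i-w_i)|\le CDR$, and where $w_i=0$ we have $v_i<t:=C'e_RR^\gamma$. Test $\Delta v_i\ge-D$ with $\min(v_i,t)\zeta^2$, where $\zeta$ is a cut-off function between $B_{2R}$ and $B_{4R}$. By \eqref{eq:grad},
\[
\int_{B_{2R}\cap\{v_i<t\}}|\nabla v_i|^2\le t\int\big(2\zeta|\nabla\zeta||\nabla v_i|+D\zeta^2\big)\le Ce_RR^{N+2\gamma-2}.
\]
We use this bound for $|x|\ge e_R^{1/N}R$ and \eqref{eq:grad} for $|x|\le e_R^{1/N}R$, and obtain
\[
J(v_i-w_i,2R)\le Ce_R^{2/N}R^{2\gamma}.
\]
Now $J(\cdot,r)^{1/2}$ is a seminorm, and each factor of $\Phi$ is bounded by \eqref{eq:grad}. So \eqref{eq:step} follows from Lemma \ref{lem:three}.

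\textbf{Step 2.} Fix $R_1\ge1$ and sum \eqref{eq:step} over $R=2^jR_1\le R_0/8$. The errors form two geometric series. The last value of $\Phi$ is at most $CL^{-3}$, by \eqref{eq:grad}. Hence
\[
\Phi(R_1)\le C\big(b^{-1/(N(2p+1))}+L^{-1/N}\big)\to0 .
\]
By lower semicontinuity, $\prod_{i=1}^3J(v_i^\infty,R_1)=0$ for every $R_1$. Three nontrivial segregated components would all be nonconstant. So, after relabelling, $v_l^\infty\equiv0$ for $l\ge3$.

By \eqref{eq:mv}, the reaction terms involving an index $l\ge3$ tend to zero in $L^1_{\rm loc}$. Thus $v^\infty_1/a_{12}-v^\infty_2/a_{21}$ is harmonic in $\R^N$. It grows at most like $|x|^{3/2}$, so it is affine. Lemma \ref{lem:clean} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $\bm u$ be normalized, and let $L$ and $r_0$ be as in Proposition \ref{prop:stop}. For $|z|\le cr_0$, Lemma \ref{lem:two} gives
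\[
\delta_z^2u_i(0)\ge-CLr_0^\gamma(|z|/r_0)^{3/2}\ge-C|z|^\gamma .
\]
For $cr_0\le|z|\le1$ we have $\delta_z^2u_i(0)\ge-2u_i(0)\ge-2Lr_0^\gamma\ge-C|z|^\gamma$.
\end{proof}

Proposition \ref{prop:stop} and Lemma \ref{lem:two} also show that, for normalized solutions and $0<t\le1$,
\begin{equation}\label{eq:loc}
\sup_{B_t}|\bm u|\ge Lt^\gamma\quad\Longrightarrow\quad\int_{B_{ct}}|D^2\bm u|\le C .
\end{equation}

\section{Uniform $W^{2,1}$ bounds}\label{sec:6}

To prove Theorem \ref{thm:B}(2), we show that near a typical cube on which the expected bound fails there is a regular piece of interface of comparable size. These pieces overlap boundedly, so they are controlled by the measure $d\mu=\sum_{i<j}W_{ij}\,dx$.

Let $\bm u$ be normalized and put $\varrho=4\sqrt N$. Let $Q_0$ be the cube centred at $0$ with side $s_0=1/(20\varrho)$. We consider cubes of side at most $s_0$ in the dyadic grid generated by $Q_0$. For a cube $Q$ with centre $x_Q$ and side $s_Q$, put
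\[
B_Q=B_{\varrho s_Q}(x_Q),\qquad M_Q=\sup_{B_Q}|\bm u|,\qquad\mathfrak m(Q)=s_Q^{N-2}M_Q .
\]
Given $\Lambda>1$, we call $Q$
\begin{itemize}
\item \emph{good} if $\int_Q|D^2\bm u|\le\Lambda\big(\mathfrak m(Q)+s_Q^N\big)$;
\item \emph{heavy} if $M_Q\ge\Lambda s_Q^2$;
\item \emph{doubling} if $\sup_{8B_Q}|\bm u|\le512M_Q$.
\end{itemize}

\begin{lemma}\label{lem:fat}
There is $\Lambda=\Lambda(N,k,p,(a_{ij}))$ with the following property. If $Q\subseteq Q_0$ is heavy and doubling but not good, then there are a point $y_Q\in\overline{3B_Q}$ and a dyadic side length $\rho_Q\in[s_Q/\Lambda,s_Q]$ such that
\begin{enumerate}
\item[(1)] every grid cube of side $\rho_Q$ that meets $B_{\rho_Q}(y_Q)$ is good;
\item[(2)] $\mu(B_{\rho_Q/2}(y_Q))\ge\mathfrak m(Q)/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that this fails for $\Lambda=n$, a solution $\bm u^n$ and a cube $Q=Q_n$. Put $\bm v^n(x)=\bm u^n(x_Q+s_Qx)/M_Q$. Then $|\bm v^n|\le512$ in $B_{8\varrho}$, $\sup_{B_\varrho}|\bm v^n|=1$, and the source is at most $1/n$. Moreover $\int|D^2\bm v^n|>n$ over the unit cube centred at $0$, so the rates tend to infinity. Along a subsequence, $\bm v^n$ converges locally uniformly in $B_{8\varrho}$ to a segregated limit $\bm v$.

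Near a point where $v_i>0$, the other components and the source tend to zero uniformly. By Lemma \ref{lem:abs}, so do all reaction terms. Hence $v_i$ is harmonic in $\{v_i>0\}$. It also follows that $\bm v$ vanishes somewhere in $\overline{B_\varrho}$, for otherwise $\Delta\bm v^n$ would be bounded in $B_\varrho$.

Choose $z\in\overline{B_\varrho}$ with, say, $v_1(z)=1$, and let $y\in\overline{B_{3\varrho}}$ be a zero of $v_1$ nearest to $z$. By Hopf's lemma there is $c_0>0$ such that $\sup_{B_t(y)}v_1\ge c_0t$ for all small $t$. Since $\gamma>1$, we can fix $t$ so small that \eqref{eq:loc} applies to $\bm v^n(y+\cdot)/512$ for all large $n$. Thus $\int_{B_{ct}(y)}|D^2\bm v^n|\le C$.

Fix a small dyadic $\rho$ with $(1+\sqrt N)\rho\le ct$. A grid cube $Q'$ of side $\rho$ that meets $B_\rho(y)$ lies in $B_{ct}(y)$, and $B_{Q'}\supseteq B_\rho(y)$. So $\sup_{B_{Q'}}|\bm v^n|\ge c_0\rho/2$ for large $n$, and (1) holds with $\Lambda=n$.

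Finally, $v_1$ is not harmonic in $B_{\rho/2}(y)$, because it is nonnegative and nontrivial there and vanishes at $y$. Hence the total reaction of $\bm v^n$ in this ball is bounded below by a positive constant. So (2) also holds for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
It suffices to bound $\int_{Q_0}|D^2\bm u|$. Fix $\Lambda$ as in Lemma \ref{lem:fat}. We may assume that $Q_0$ is not good. Call a dyadic subcube of $Q_0$ \emph{alive} if neither it nor any of its ancestors in $Q_0$ is good. Since $\bm u$ is positive and $D^2\bm u\in L^N_{\rm loc}$, all sufficiently small cubes are good. So there are finitely many alive cubes, and the maximal good subcubes tile $Q_0$.

A maximal good cube $Q$ has an alive parent $P$, and $B_Q\subseteq B_P$. If $P$ is not heavy, then $\mathfrak m(Q)\le Cs_Q^N$. Therefore
\begin{equation}\label{eq:sum}
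\int_{Q_0}|D^2\bm u|\le C+C\Sigma,\qquad\Sigma:=\sum_{P\text{ alive and heavy}}\mathfrak m(P)<\infty .
\end{equation}

Let $Q$ be alive and heavy but not doubling, with $s_Q\le s_0/16$, and let $P$ be its ancestor of side $16s_Q$. Then $8B_Q\subseteq B_P$, so $M_P>512M_Q$. Thus $P$ is alive and heavy, and $\mathfrak m(Q)\le16^{2-N}\mathfrak m(P)/512$. Each $P$ arises from at most $16^N$ cubes $Q$. So these cubes contribute at most $\Sigma/2$ to $\Sigma$, while the cubes with $s_Q>s_0/16$ contribute at most $C$.

Let $\mathcal D$ be the family of alive, heavy and doubling cubes. By Lemma \ref{lem:fat}(2),
\[
\Sigma\le C+2\sum_{Q\in\mathcal D}\mathfrak m(Q)\le C+2\Lambda\sum_{Q\in\mathcal D}\mu\big(B_{\rho_Q/2}(y_Q)\big).
\]
The balls in the last sum have bounded overlap. Indeed, let $z$ belong to the balls of $Q,Q'\in\mathcal D$. Then $|x_{Q'}-z|\le4\varrho s_{Q'}$. If $s_{Q'}\le\rho_Q/(8\varrho)$, then $x_{Q'}\in B_{\rho_Q}(y_Q)$. The ancestor of $Q'$ of side $\rho_Q$ would then be good, by Lemma \ref{lem:fat}(1), which is impossible.

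Hence all cubes of $\mathcal D$ whose balls contain $z$ have sides comparable within the factor $8\varrho\Lambda$, and each lies within a bounded multiple of its side from $z$. Their number is bounded. We conclude that $\Sigma\le C+C\mu(B_{1/2})\le C$ by \eqref{eq:morrey}, and \eqref{eq:sum} completes the proof.
\end{proof}

\appendix
\section{Examples}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
It suffices to take $N=2$ and then add dummy variables. Let $\nu=k/(k-1)$ and $\theta_0=\pi/\nu$. Since $k$ is odd, $k\theta_0\in2\pi\mathbb Z$. For $j\in\mathbb Z/k\mathbb Z$ define, in polar coordinates,
\[
Y_j=r^\nu\sin\big(\nu(\theta-j\theta_0)\big)\quad\text{for }j\theta_0<\theta<(j+1)\theta_0,\qquad Y_j=0\quad\text{elsewhere}.
\]
Then $Y_jY_{j+1}=0$, and the rays $\Gamma_j=\{\theta=j\theta_0,\ r>0\}$ are distinct. Near $\Gamma_j$, the function $Y_j-Y_{j-1}$ and all $Y_l$ with $l\ne j-1,j$ are harmonic, and $Y_{j+1}=Y_{j-2}=0$.

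Let $\beta_{j,j+1}=n$, and let all other rates equal $1/n$. For $k=3$ there are no other rates. Schauder's theorem, applied to the linear equations $\Delta u_j=u_j\sum_{l\neq j}\beta_{jl}v_l$, gives a positive solution $\bm u^n$ in $B_1$ with boundary values $\bm Y$. Denote harmonic extension by $P$. Since $\Delta u_j^n\ge0$ and $\Delta(u^n_j-u^n_{j-1}-u^n_{j+1})\le C/n$, we have
\[
P[Y_j-Y_{j-1}-Y_{j+1}]-C/n\le u_j^n\le P[Y_j].
\]
By Theorem \ref{thm:Z}, a subsequence converges locally uniformly to some $\bm u$, and $u_ju_{j+1}=0$ by Lemma \ref{lem:over}. The bounds above show that $\bm u$ attains the boundary values $\bm Y$ continuously.

We show that $\bm u=\bm Y$, using Kato's inequality as in \cite{WZ}. Let $s_l=\operatorname{sgn}(u_l^n-Y_l)$, so that $s_l=1$ where $Y_l=0$. Away from the origin and the rays,
\[
\Delta\sum_l|u_l^n-Y_l|\ge\sum_l(s_l+s_{l+1})W_{l,l+1}-C/n\ge-C/n .
\]
Near $\Gamma_j$, replace the two terms $l=j-1,j$ by $|(u^n_j-u^n_{j-1})-(Y_j-Y_{j-1})|$. Then $W_{j-1,j}$ cancels, while $W_{j,j+1}$ and $W_{j-2,j-1}$ have nonnegative coefficients because $s_{j+1}=s_{j-2}=1$. So the same lower bound holds. The replacement does not change the limit of the sum, since $u_ju_{j-1}=Y_jY_{j-1}=0$.

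Thus $\sum_l|u_l-Y_l|$ is subharmonic in $B_1\setminus\{0\}$. It is continuous in $\overline{B_1}$ and zero on $\partial B_1$, so it vanishes identically.

The function $Y_1$ is harmonic and not affine in its sector, so $\delta_z^2Y_1(x)<0$ for some $x$ and $z$. By homogeneity, $\delta^2_{tz}Y_1(tx)=-ct^\nu$ for $t>0$. This excludes a uniform estimate \eqref{eq:A2} with $\alpha'>\nu-1=1/(k-1)$. Finally, $\Delta Y_1$ is a nonzero singular measure, so no bound in $W^{2,q}(B_{1/2})$ with $q>1$ can hold.
\end{proof}

\end{document}
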